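\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\R\mathrm{P}^{2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{Id}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{On centralisers and residual properties of pure braid groups
of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellingeri and Gervais that pure braid
groups of nonorientable surfaces are residually $2$-finite. We show that a pure
braid which dies in every finite $2$-group commutes with all the braids in which
only the last strand moves. These form a free group with trivial centre, and the
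theorem follows by induction on the number of strands. The inductive step is the
same for closed surfaces, surfaces with boundary and the projective plane.
\end{abstract}

\section{Introduction}

For a connected surface $M$, let $F_{n}(M)\subset M^{n}$ be the space of
$n$-tuples of distinct points. Its fundamental group $P_{n}(M)$ is the
\emph{pure braid group} of $M$ on $n$ strands. Given a prime $p$, a group is
\emph{residually $p$-finite} when each of its nontrivial elements survives under
some homomorphism to a finite $p$-group. As in~\cite{BG}, the surfaces we
consider are the compact nonorientable surfaces $N_{g,b}$ of genus $g\geq 1$
with $b\geq 0$ boundary components. We write $N_{g}$ for $N_{g,0}$, so that
$N_{1}=\RP$.

\medskip

Pure braid groups of compact orientable surfaces of positive genus are
residually torsion-free nilpotent~\cite{BGG,BB}. This note gives an elementary
proof of the nonorientable counterpart of that result.

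\begin{thm}\label{thm:main}
For all $g\geq 1$, $b\geq 0$ and $n\geq 1$, the group $P_{n}(N_{g,b})$ is
residually $2$-finite.
\end{thm}

Finite $2$-groups being nilpotent, one obtains at once:

\begin{cor}
The groups $P_{n}(N_{g,b})$ are residually nilpotent.
\end{cor}

For surfaces other than $\RP$, Theorem~\ref{thm:main} is the main result of
Bellingeri and Gervais~\cite{BG}. Guaschi and Pereiro~\cite[Section~6]{GP}
noticed that the case of $\RP$ can be deduced from it. When $b\geq 1$, the proof
in~\cite{BG} embeds the braid group in a mod~$2$ Torelli group. When $b=0$, it
combines a mod~$p$ version of the Falk--Randell theorem on split extensions with
computations in a presentation of $P_{n}(N_{g})$. Darn\'e and
Suciu~\cite[Corollary~8.2]{DS} have given a second proof, which avoids these
computations. They apply a theorem on residual properties of semi-direct
products, obtained from their general study of central filtrations of split
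extensions. Their results also cover orientable surfaces and surfaces of
infinite type, which we do not discuss.

\medskip

Both proofs thus describe filtrations of a semi-direct product. However, the
most accessible extension, given by forgetting the last strand of
$P_{n+1}(N_{g})$, does not split when $g\geq 3$ and $n\geq 2$~\cite{GG2}. Our
point is that no splitting is needed, because the kernel $A$ of this extension
has trivial centre. A braid which dies in every finite $2$-group lies in $A$ by
induction, and a count of fixed points shows that it centralises $A$. No central
filtration, commutator calculus, Torelli group or presentation of a braid group
is involved. Apart from textbook facts, we use only the Fadell--Neuwirth exact
sequence, the residual $2$-finiteness of free groups and, for $\RP$, the order
of $P_{2}(\RP)$.

\medskip

The ingredients are classical, and we claim only their combination into a proof
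of Theorem~\ref{thm:main}. The count of fixed points is the usual proof of
Burnside's theorem on coprime automorphisms of
$p$-groups~\cite[Theorem~5.1.4]{Gor}. Proposition~\ref{prop:groups} is a variant
of the fact that the mod~$p$ Torelli group of a finitely generated residually
$p$-finite group is residually $p$-finite~\cite[Theorem~1.5]{P}. Using a trivial
centre in place of a splitting is a familiar device for profinite completions,
going back to Anderson~\cite{A}. Unipotent, rather than trivial, actions on
homology are used to study residual properties of extensions in~\cite{AF,BNB},
and the triviality hypothesis is relaxed in~\cite{DS} as well.

\medskip

Section~\ref{sec:groups} contains the only group-theoretic statement we need.
Section~\ref{sec:strand} applies it to pass from $n$ to $n+1$ strands, and
Section~\ref{sec:conclusion} starts the induction for each surface.

\section{Centralisers and residually $2$-finite groups}\label{sec:groups}

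For a group $G$, let $R(G)$ be the intersection of the kernels of all
homomorphisms from $G$ to finite $2$-groups. Then $G$ is residually $2$-finite
if and only if $R(G)=\{1\}$, and every homomorphism $G\to G'$ sends $R(G)$ into
$R(G')$.

\begin{prop}\label{prop:groups}
Let $A$ be a finitely generated, residually $2$-finite, normal subgroup of a
group $G$. Suppose that, for every $x\in G$, conjugation by $x^{2}$ induces the
identity of $H_{1}(A;\FF_{2})$. Then $R(G)$ centralises $A$.
\end{prop}

\begin{proof}
Suppose that $c=r^{-1}a^{-1}ra\neq 1$ for some $r\in R(G)$ and $a\in A$. Since
$c\in A$, it survives under a homomorphism from $A$ to a finite $2$-group $H$.
Let $K$ be the intersection of the kernels of all homomorphisms $A\to H$. There
are finitely many of them, so $Q=A/K$ is a finite $2$-group. As $K$ is
characteristic in $A$, the group $G$ acts on $Q$ by conjugation, and $r$ acts
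nontrivially because $c\notin K$.

By definition of $R(G)$, the image of $G$ in the finite group $\Aut(Q)$ is
therefore not a $2$-group. So some $x\in G$ induces an automorphism of odd prime
order $\ell$, and the automorphism $\alpha$ induced by $x^{2}$ has order $\ell$
too.

Let $\Phi\subset Q$ be the subgroup generated by squares and commutators. Since
$Q/\Phi$ is a quotient of $H_{1}(A;\FF_{2})$, the automorphism $\alpha$ preserves
each coset of $\Phi$. Its orbits have $1$ or $\ell$ elements, while the
cardinality of a coset is a power of $2$. Hence the subgroup $S$ of fixed points
of $\alpha$ meets every coset, that is, $S\Phi=Q$. A maximal subgroup of the
$2$-group $Q$ has index $2$, so it contains $\Phi$ and cannot contain $S$. Thus
$S=Q$ and $\alpha=\id$, a contradiction.
\end{proof}

\section{Adding a strand}\label{sec:strand}

\subsection{Notations}

Throughout this section, $n\geq 1$ and $g+b+n\geq 3$. This excludes only the
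case of one strand on $\RP$. Let $M$ be the interior of $N_{g,b}$. Pushing along
a collar of the boundary shows that $M$ and $N_{g,b}$ have the same pure braid
groups. Choose any base point $(z_{1},\ldots,z_{n+1})\in F_{n+1}(M)$ and set
\[
M^{*}=M\setminus\{z_{1},\ldots,z_{n}\},\qquad A=\pi_{1}(M^{*},z_{n+1}).
\]
Forgetting the last point defines a fibration $F_{n+1}(M)\to F_{n}(M)$ with
fibre $M^{*}$. It gives the Fadell--Neuwirth exact sequence (see~\cite{FN},
and~\cite{VB} for $\RP$)
\begin{equation}\label{eq:FN}
1\longrightarrow A\longrightarrow P_{n+1}(M)\longrightarrow P_{n}(M)
\longrightarrow 1.
\end{equation}
The group $A$ is free of rank $1-\chi(M^{*})=g+b+n-1\geq 2$. In particular its
centre is trivial, and it is residually $2$-finite, as is every free
group~\cite[6.1.9]{Ro}.

\subsection{The action on mod $2$ homology}

\begin{lem}\label{lem:square}
For every $\beta\in P_{n+1}(M)$, conjugation by $\beta^{2}$ induces the identity
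of $H_{1}(A;\FF_{2})$.
\end{lem}

\begin{proof}
By the isotopy extension theorem, $\beta$ is represented by a loop
$t\mapsto\big(h_{t}(z_{1}),\ldots,h_{t}(z_{n+1})\big)$, where
$(h_{t})_{t\in[0,1]}$ is an isotopy of $M$ with $h_{0}=\id$. The homeomorphism
$h=h_{1}$ fixes every $z_{i}$. If $a$ is a loop in $M^{*}$ based at $z_{n+1}$,
the four sides of the square
\[
[0,1]^{2}\longrightarrow F_{n+1}(M),\qquad
(s,t)\longmapsto\big(h_{t}(z_{1}),\ldots,h_{t}(z_{n}),h_{t}(a(s))\big)
\]
give the relation $\beta^{-1}a\beta=h\circ a$ in $P_{n+1}(M)$. So conjugation by
$\beta$ acts on $H_{1}(A;\FF_{2})=H_{1}(M^{*};\FF_{2})$ as $h_{*}$.

Now $h$ acts on the exact sequence of the pair $(M,M^{*})$, which by excision
reads
\[
\bigoplus_{i=1}^{n}H_{2}(M,M\setminus\{z_{i}\};\FF_{2})
\overset{\partial}{\longrightarrow}H_{1}(M^{*};\FF_{2})
\longrightarrow H_{1}(M;\FF_{2}).
\]
It acts trivially on the right-hand term, being isotopic to the identity of $M$.
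It acts trivially on the left-hand term, because it preserves each summand and
each summand has two elements. On the middle term, $h_{*}-\id$ therefore takes
its values in the image of $\partial$ and vanishes on that image. Hence
$(h_{*}-\id)^{2}=0$, which over $\FF_{2}$ means that $h_{*}^{2}=\id$.
\end{proof}

\begin{rem}
With coefficients in $\FF_{p}$ for an odd prime $p$, the map $h$ acts by $-1$ on
the $i^{\text{th}}$ summand whenever the $i^{\text{th}}$ strand reverses
orientation, and the argument breaks down. The prime $2$ is indeed special: for
$n\geq 2$ and $N_{g,b}\neq\RP$, the group $P_{n}(N_{g,b})$ is not residually
$p$-finite for any odd $p$~\cite[Corollary~8.2]{DS}.
\end{rem}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
The subgroup $R(P_{n+1}(M))$ centralises $A$. Consequently, if $P_{n}(M)$ is
residually $2$-finite, then so is $P_{n+1}(M)$.
\end{prop}

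\begin{proof}
The first assertion follows from Proposition~\ref{prop:groups} and
Lemma~\ref{lem:square}. If $R(P_{n}(M))$ is trivial, then $R(P_{n+1}(M))$ is
contained in $A$ by~\eqref{eq:FN}. It thus lies in the centre of $A$, which is
trivial.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

By Proposition~\ref{prop:step}, it suffices to prove Theorem~\ref{thm:main} for
$n=1$ and, in the case of $\RP$, for $n=2$.

\subsection{The case of non-empty boundary}

If $b\geq 1$, the group $P_{1}(N_{g,b})=\pi_{1}(N_{g,b})$ is free, hence
residually $2$-finite.

\subsection{The closed case}

Here we need the following known fact, which is quoted from the literature
in~\cite{BG}. For completeness, we show that it also follows from
Proposition~\ref{prop:step}. The section used below is of the kind constructed
by Gon\c{c}alves and Guaschi~\cite{GG1}.

\begin{lem}\label{lem:surface}
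For $g\geq 2$, the group $\pi=\pi_{1}(N_{g})$ is residually $2$-finite.
\end{lem}

\begin{proof}
The Klein bottle $N_{2}$ is a circle bundle over the circle which has a section,
so it retracts onto an embedded circle $C$. We obtain $N_{g}$ from $N_{2}$ by
replacing $g-2$ discs disjoint from $C$ with M\"obius strips. Collapsing the
core of each strip to a point gives back $N_{2}$, so $N_{g}$ also retracts onto
$C$. This retraction, followed by a half-turn of $C$, is a map
$f\colon N_{g}\to N_{g}$ without fixed points. Hence $\sigma(z)=(f(z),z)$
defines a section of the second projection $q\colon F_{2}(N_{g})\to N_{g}$. Take
a base point of the form $(z_{1},z_{2})=\sigma(z_{2})$.

Let $x\in R(\pi)$. Then $\sigma_{*}(x)$ belongs to $R(P_{2}(N_{g}))$, so it
centralises $A=\pi_{1}(N_{g}\setminus\{z_{1}\},z_{2})$ by the first assertion of
Proposition~\ref{prop:step}. Since $q_{*}$ sends $\sigma_{*}(x)$ to $x$ and $A$
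onto $\pi$, the element $x$ is central in $\pi$.

If $g\geq 3$, then $N_{g}$ is a closed hyperbolic surface, so the centre of
$\pi$ is trivial. If $g=2$, then $\pi=\langle u,v\mid uvu^{-1}=v^{-1}\rangle$
has centre $\langle u^{2}\rangle$. Each nontrivial power of $u$ survives, for
$k$ large, under the homomorphism $\pi\to\Z/2^{k}\Z$ given by $u\mapsto 1$ and
$v\mapsto 0$. In both cases $x=1$.
\end{proof}

\subsection{The case of the projective plane}

The group $P_{1}(\RP)$ has order $2$, and $P_{2}(\RP)$ is the quaternion group
of order $8$~\cite{VB}. Both are finite $2$-groups, and
Proposition~\ref{prop:step} applies from $n=2$ on. This completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
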